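# Sharp large-data bounds for KdV in $H^s$ for all $s\ge-1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the largest $H^s$ norm that a solution of the Korteweg–de Vries equation can reach from data of norm $A$. For large $A$, on both the line and the circle, it is $A^{2/(2+s)}$ for $-1\le s\le0$ and $A^{1+s/2}$ for $s\ge0$. The upper bounds follow from explicit quantities that are conserved up to constant factors, with no smallness assumption.

## 1. Introduction

Consider real Schwartz solutions of
$$q_t=-q'''+6qq'$$
on $X=\mathbb R$ or $X=\mathbb R/\mathbb Z$, and put
$$\mathcal M_s(A)=\sup\{\|q(t)\|_{H^s}:\ t\in\mathbb R,\ \|q(0)\|_{H^s}\le A\}.$$

### Previous results

The main theorem of Killip, Vişan and Zhang [KVZ] is that $\mathcal M_s(A)\lesssim A+A^3$ for $-1\le s<1$. For $s<0$ they obtain the better exponent $1+2|s|$. Earlier low-regularity bounds are due to Kappeler, Möhr and Topalov [KMT] on the circle, and to Buckmaster and Koch [BK] on the line.

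Koch and Tataru [KT] constructed conserved energies on the line for all $s\ge-1$. As in [KVZ], these control the norm of small solutions, and large data are treated by rescaling. Optimizing that rescaling gives the exponent $3/(3-2|s|)$ for $s\le0$ and $1+2s/3$ for $s\ge0$.

For mean-zero data on the circle, Korotyaev [Ko, Corollary 1.2] states the exponent $5/2$ at $s=-1$. Molnar [Mo] obtains polynomial bounds at positive integers $s$.

### New results

**Theorem 1.** *Let $s\ge-1$. On the line and on the circle, for all $A>0$,*
$$\mathcal M_s(A)\approx_s A+A^{\gamma(s)},\qquad 
\gamma(s)=\begin{cases}2/(2+s),&-1\le s\le0,\\ 1+s/2,&s\ge0.\end{cases}$$

This lowers the best exponent I know of for every $s\ne0$, and shows that the new exponent is optimal.

| Regularity | Previous exponent | Sharp exponent |
|---|---|---|
| $s=-1$ | $3$ on the line, $5/2$ on the circle | $2$ |
| $-1<s<0$ | $3/(3+2s)$ | $2/(2+s)$ |
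| $s>0$ | $1+2s/3$ | $1+s/2$ |

By well-posedness in $H^{-1}$ [KaT, KV] and lower semicontinuity, the bounds extend to all $H^s$ data.

The upper bounds follow from two stronger statements. Define
$$\|f\|_{H^{-1}_\kappa}^2=\langle f,(\kappa^2-\partial^2)^{-1}f\rangle,\qquad 
K_\kappa(q)=\inf_{q=f+g}\Big(\|f\|_{H^{-1}_\kappa}^2+\|g\|_{L^1}\Big).$$
Since $L^1\subset H^{-1}$, the infimum may be restricted to real Schwartz $f,g$.

**Theorem 2.** *There is an absolute constant $C$ such that every solution satisfies*
$$C^{-1}K_\kappa(q(0))\le K_\kappa(q(t))\le CK_\kappa(q(0))$$
*for all $t$. Here $\kappa>0$ on the line and $\kappa\ge1$ on the circle.*

**Theorem 3.** *For $s>0$, every solution on the line or the circle satisfies, for all $t$,*
$$\|q(t)\|_{\dot H^s}^2+\|q(t)\|_{L^{s+2}}^{s+2}\ \approx_s\ \|q(0)\|_{\dot H^s}^2+\|q(0)\|_{L^{s+2}}^{s+2}.$$

Neither the constants nor the range of $\kappa$ depend on the size of the solution. The quantity in Theorem 3 is a continuum analogue of the coefficient conditions in higher-order Szegő theorems; see [P].

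### Method

A trace formula of Zakharov–Faddeev type gives a nonnegative spectral invariant $\Phi$ on potentials whose Schrödinger operator is at least $-1$. In the Miura variable $m$, it equals $\int m^2$ plus a functional that is Lipschitz on $L^1$. Positivity of $\Phi$ therefore controls the large values of $m$, and this replaces smallness. We then show that the infimal convolution of $\Phi$ with the $L^1$ norm is almost conserved for arbitrary potentials.

**Notation.** Fix a smooth even cutoff $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The operator $P_{\le M}$ has symbol $\chi(\xi/M)$, and $P_{>M}=1-P_{\le M}$. We write $q_\kappa(x)=\kappa^{-2}q(x/\kappa)$ for the KdV scaling. "Dyadic" means belonging to $\{1,2,4,\dots\}$.

## 2. A positive spectral functional

Sections 2–5 take place on $\mathbb T_\ell=\mathbb R/\ell\mathbb Z$, where $\ell$ is a positive integer. **No constant depends on $\ell$.** Integrals and norms are taken over one period. Potentials are real, and smooth unless stated otherwise.

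Let $L_q=-\partial^2+q$. Let $L_q^\theta$ be its realization with $u(x+\ell)=e^{i\theta}u(x)$. Define $N_q(E)$ as the average over $\theta$ of the number of eigenvalues of $L_q^\theta$ that are at most $E$. This makes sense for bounded $q$. The quantity $N_q(E)/\ell$ is also the limiting number of Dirichlet eigenvalues at most $E$ per unit length on long intervals.

Let $\Gamma_q(E)\ge0$ be the logarithm of the spectral radius of the monodromy matrix. We use the following classical facts [L, MO, JM, MGK].

**(a)** KdV conserves $\int q$, $\int q^2$ and the Floquet discriminant, hence also $N_q$.

**(b)** The Floquet exponent $w_q(z)$ is analytic off $[\inf\operatorname{spec}L_q,\infty)$. It has continuous boundary values $w_q(E\pm i0)=\Gamma_q(E)\mp i\pi N_q(E)$, and $w_q(z)-\ell\sqrt{-z}\to0$ as $|z|\to\infty$. Moreover, $\Gamma_q(E)$ decays faster than any power as $E\to+\infty$.

**(c)** If $L_q\ge-\kappa^2$, there is a smooth periodic $m$ with
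$$m'+m^2=q+\kappa^2,\qquad \int m=\Gamma_q(-\kappa^2).$$
As $\kappa\to\infty$,
$$2\kappa\big(\Gamma_q(-\kappa^2)-\kappa\ell\big)\sim\sum_{n\ge0}(-1)^n\kappa^{-2n}\int D_n(q),$$
where the $D_n$ are the polynomial conserved densities and $D_0=q$. If $q^{(j)}$ is given weight $j+2$, then $D_n$ has weight $2n+2$ and has a polynomial flux of weight $2n+4$. Its coefficient of $q^{n+1}$ is nonzero.

**(d)** For $-\kappa^2$ below the spectrum, the gradient of $q\mapsto\Gamma_q(-\kappa^2)$ is $G(x,x)$, where $G$ is the Green function of $L_q+\kappa^2$ on $\mathbb R$.

Let $\mathcal P=\{p:L_p\ge-1\}$. By (c), $\mathcal P$ consists exactly of the Miura potentials $p=m'+m^2-1$, for which $L_p+1=(\partial-m)^*(\partial-m)$.

For $p\in\mathcal P$, define a signed measure on $[-1,\infty)$ by
$$d\sigma_p=\tfrac2\pi E^{-1/2}\Gamma_p(E)\,dE\quad(E>0),\qquad d\sigma_p=-2|E|^{-1/2}N_p(E)\,dE\quad(E<0).$$
Thus $E\,d\sigma_p\ge0$. For $p,\tilde p\in\mathcal P$, apply Cauchy's formula to $w_p-w_{\tilde p}$ and to $w_p/\sqrt{-z}-\ell$. For $\kappa>1$ this gives
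$$\Gamma_p(-\kappa^2)-\Gamma_{\tilde p}(-\kappa^2)=-\int_{-1}^\infty\frac{N_p-N_{\tilde p}}{E+\kappa^2}\,dE,
\qquad \frac2\kappa\big(\Gamma_p(-\kappa^2)-\kappa\ell\big)=\int\frac{d\sigma_p}{E+\kappa^2}.\tag{1}$$
Comparison with (c) yields $\int E^n\,d\sigma_p=\int D_n(p)$. In particular,
$$\rho_\kappa(p):=\int p-2\kappa\big(\Gamma_p(-\kappa^2)-\kappa\ell\big)=\int\frac{E}{E+\kappa^2}\,d\sigma_p.\tag{2}$$
This quantity is nonnegative and nonincreasing in $\kappa$.

Fix an odd integer $n\ge1$. Constants may depend on $n$. Define $\varphi$, and its partial fraction coefficients $c_j$, by
$$\varphi(E)=\frac{E^n(E+\beta)}{\prod_{j=2}^{n+2}(E+j^2)}=\sum_{j=2}^{n+2}c_j\frac{E}{E+j^2}.$$
Then $\sum c_j=1$ and
$$\int_0^\infty\big(1-\varphi(k^2)\big)\,dk=\frac\pi2\sum jc_j.$$
The integral is a strictly decreasing affine function of $\beta$, and it is positive at $\beta=4$. We choose $\beta>4$ so that $\sum jc_j=0$. Set
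$$\Phi(p)=\sum_jc_j\rho_j(p)=\int\varphi\,d\sigma_p=\int|\varphi|\,d|\sigma_p|\ge0.\tag{3}$$

For bounded potentials, introduce the pseudometric
$$d(p,q)=\int_{-1}^\infty\frac{|N_p(E)-N_q(E)|}{(E+3)^2}\,dE.$$
Our choice of $\beta$ gives $\sum jc_j/(E+j^2)=O((E+3)^{-2})$. Hence (1) implies
$$|\Phi(p)-\Phi(\tilde p)|\le\Big|\int(p-\tilde p)\Big|+C\,d(p,\tilde p),\qquad p,\tilde p\in\mathcal P.\tag{4}$$

## 3. Almost conservation without smallness

**Lemma 4.** *There is $T=T(n)$ such that, whenever $p=m'+m^2-1$, the function $U=(m^2-T^2)_+$ satisfies $\int U\le2\Phi(p)$.*

*Proof.* With $\mu=\sqrt{j^2-1}$, the equation $L_pu=-j^2u$ is equivalent to
$$\binom uv'=\begin{pmatrix}m&\mu\\ \mu&-m\end{pmatrix}\binom uv.$$
Expand the monodromy matrix in powers of $\mu$. Each entry is a sum of terms
$$\mu^k\int_{0<x_1<\dots<x_k<\ell}\exp\Big(\int_0^\ell\varsigma m\Big)\,dx_1\cdots dx_k,$$
where $\varsigma=\pm1$ changes sign at the points $x_i$. Replacing $m$ by $\tilde m$ changes each entry by a factor between $e^{-\|m-\tilde m\|_1}$ and $e^{\|m-\tilde m\|_1}$. The spectral radius of a positive matrix is monotone in its entries. Hence $\Gamma_p(-j^2)$ is a $1$-Lipschitz function of $m\in L^1$.

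Consequently $\Phi(p)=\int m^2+\Psi(m)$, where $\Psi$ is Lipschitz on $L^1$ with constant $T=2\sum j|c_j|$. By (3) and density, $\int\tilde m^2+\Psi(\tilde m)\ge0$ for every real $\tilde m\in L^2$.

Take $\tilde m=\max(-T,\min(m,T))$. Then $m^2-\tilde m^2=U\ge2T|m-\tilde m|$, so
$$\Phi(p)\ge\int U-T\|m-\tilde m\|_1\ge\tfrac12\int U.\qquad\square$$

We have $|u'-mu|^2\ge\frac12|u'|^2-m^2|u|^2$. Thus, for $p\in\mathcal P$ and any $q$, the following holds as an inequality of forms:
$$L_p,\ L_q\ \ge\ -\tfrac12\partial^2-T^2-1-V,\qquad V=U+|q-p|.\tag{5}$$

**Lemma 5.** *For $p\in\mathcal P$, any $q$, and any $\varepsilon>0$,*
$$d(p,q)\le\varepsilon\,\Phi(p)+C_\varepsilon\|q-p\|_1.$$

*Proof.* Put $W=q-p$, let $\Lambda\ge1$, and divide the period into unit intervals $I$. If $\int_IU\le\Lambda$, then $\int_Im^2\le T^2+\Lambda$. The Sobolev inequality applied to $ue^{-\int m}$ then gives
$$\sup_I|u|^2\le C_\Lambda\int_I\big(|u'-mu|^2+|u|^2\big).\tag{6}$$
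Call $I$ *good* if $\int_IU\le\Lambda$ and $\int_I|W|\le1/(2C_\Lambda)$, and *bad* otherwise. Let $W_0$ be the restriction of $W$ to the good intervals, and put $p_1=p+W_0$.

*Good intervals.* The operator $J=L_p^\theta+3$ has form $\|u'-mu\|_2^2+2\|u\|_2^2$. Put $B=J^{-1/2}|W_0|J^{-1/2}$. By (6), $0\le B\le\frac12$. Also by (6), on good intervals,
$$J^{-1}(x,x)=\sup_u\frac{|u(x)|^2}{\langle u,Ju\rangle}\le C_\Lambda.$$
Hence $\operatorname{tr}B\le C_\Lambda\|W\|_1$.

Both $N_p$ and $N_{p_1}$ lie between $N_{p+|W_0|}$ and $N_{p-|W_0|}$. So $d(p,p_1)$ is at most the $\theta$-average of
$$\operatorname{tr}\big[(J-|W_0|)^{-1}-(J+|W_0|)^{-1}\big]
=\operatorname{tr}\big[J^{-1/2}\,2B(1-B^2)^{-1}J^{-1/2}\big]\le\tfrac43C_\Lambda\|W\|_1.$$

*Bad intervals.* Suppose there are $k$ bad intervals. Imposing Dirichlet conditions at their endpoints lowers each counting function by at most $2k$. Off these intervals $p_1=q$, and on them $p_1=p$. Writing $N^I$ for the Dirichlet counting function on $I$, we obtain
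$$|N_q-N_{p_1}|\le2k+\sum_{I\text{ bad}}\max(N_q^I,N_p^I).$$

For $Y\ge0$, the Dirichlet operator $-\partial^2-Y$ on a unit interval has at most $\frac12(\int Y)^{1/2}$ nonpositive eigenvalues. Indeed, each nodal interval $I'$ of the last such eigenfunction satisfies Lyapunov's inequality $|I'|\int_{I'}Y\ge4$. Take square roots, sum, and apply Cauchy–Schwarz.

By (5), both $N_q^I(E)$ and $N_p^I(E)$ are therefore at most $(E+T^2+1+\int_IV)^{1/2}$. It follows that
$$d(p_1,q)\le C\sum_{I\text{ bad}}\Big(1+\big(\textstyle\int_IU\big)^{1/2}+\int_I|W|\Big),$$
with $C$ independent of $\Lambda$. On a bad interval, treating the cases $\int_IU>\Lambda$ and $\int_IU\le\Lambda$ separately,
$$1+\Big(\int_IU\Big)^{1/2}\le2\Lambda^{-1/2}\int_IU+4\Lambda^{1/2}C_\Lambda\int_I|W|.$$
Sum over $I$, apply Lemma 4, and choose $\Lambda$ large. $\square$

We next treat the negative spectrum, which we measure by
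$$S_c(q)=\int_c^\infty N_q(-\mu^2)\,d\mu.$$
The following converse Lieb–Thirring estimate is in the spirit of Damanik and Remling [DR], who decompose a potential on intervals adapted to its eigenvalues.

**Lemma 6.** *There is an absolute constant $c\in(0,\frac12]$ such that $\inf_{p\in\mathcal P}\|q-p\|_1\lesssim S_c(q)$ for every $q$.*

*Proof.* Regard $q$ as a periodic function on $\mathbb R$. Let $\lambda(x,r)$ be the lowest Dirichlet eigenvalue of $L_q$ on $(x-r,x+r)$. For a constant $r_0$ chosen below, put
$$r(x)=\max\{r\in(0,r_0]:\lambda(x,r)\ge-r^{-2}\}.$$
This function is positive and periodic. It is $1$-Lipschitz by domain monotonicity. If $r(x)<r_0$, then $\lambda(x,r(x))=-r(x)^{-2}$.

Take a real $\eta\in C_c^\infty(-\frac12,\frac12)$ with $\int\eta^2=1$, and set
$$\eta_y(x)=r(x)^{-1/2}\eta\big((x-y)/r(x)\big).$$
Then $\int\eta_y(x)^2\,dy=1$ and $\int|\eta_y'(x)|^2\,dy\lesssim r(x)^{-2}$. On the support of $\eta_y$, the Lipschitz property gives $|x-y|\le r(x)/2\le r(y)$. The IMS localization formula now yields, for $u\in C_c^\infty(\mathbb R)$,
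$$\langle u,L_qu\rangle=\int\langle\eta_yu,L_q\eta_yu\rangle\,dy-\iint|\eta_y'|^2|u|^2\,dx\,dy\ge-C_0\int_{\mathbb R} r^{-2}|u|^2.$$
Here $C_0\ge4$ is absolute and independent of $r_0$.

Choose $r_0=\sqrt{C_0}$ and $c=1/r_0$. Then $W=C_0(r^{-2}-c^2)$ is nonnegative, and $L_q+W\ge-1$.

For $\mu\ge c$, take a maximal $2/\mu$-separated subset of $\{r<1/\mu\}$ in a long interval. The corresponding intervals $(x-r(x),x+r(x))$ are disjoint, and each has a Dirichlet eigenvalue below $-\mu^2$. By min–max and maximality,
$$|\{x\in[0,\ell]:r(x)<1/\mu\}|\le4\mu^{-1}N_q(-\mu^2).$$
Therefore
$$\int W=C_0\int_c^\infty2\mu\,|\{r<1/\mu\}|\,d\mu\le8C_0S_c(q).$$
Finally, approximate $q+W$ uniformly from above by smooth periodic functions. $\square$

Fix this value of $c$ from now on.

**Lemma 7.** *For $p\in\mathcal P$ and any $q$, we have $S_c(q)\lesssim\Phi(p)+\|q-p\|_1$.*

*Proof.* By (3), $\int_c^1N_p(-\mu^2)\,d\mu\lesssim\Phi(p)$. Lemma 5 therefore gives the required bound for $\int_c^1N_q(-\mu^2)\,d\mu$. By monotonicity of $N_q$, it extends to the integral over $[c,\mu_0]$, where $\mu_0^2=2T^2+2+\pi^2$.

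For $\mu\ge\mu_0$, consider the isometry
$$u\mapsto\big(|\sin\pi x|\,u\,1_{[0,\ell]},\ |\cos\pi x|\,u\,1_{[1/2,\ell+1/2]}\big)\in L^2(\mathbb R)^2.$$
It increases $\|u'\|_2^2$ by exactly $\pi^2\|u\|_2^2$. Let $V_1,V_2$ be the restrictions of $V$ to these two intervals. By (5) and min–max, $N_q(-\mu^2)$ is at most the total number of eigenvalues $\le-\mu^2$ of the two operators $-\partial^2-2V_i$ on $\mathbb R$.

The critical Lieb–Thirring inequality [W, HLT] states that, for $Y\ge0$, the negative eigenvalues of $-\partial^2-Y$ on $\mathbb R$ satisfy $\sum|E_j|^{1/2}\le\frac12\int Y$. Hence
$$\int_{\mu_0}^\infty N_q(-\mu^2)\,d\mu\le2\int V.$$
Lemma 4 completes the proof. $\square$

For an arbitrary potential $q$, define
$$\mathcal F(q)=\inf_{p\in\mathcal P}\big(\Phi(p)+\|q-p\|_1\big).$$
By (4) and Lemma 5, $\Phi(p)\lesssim\Phi(\tilde p)+\|p-\tilde p\|_1$ for $p,\tilde p\in\mathcal P$. Therefore
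$$\Phi(p)\lesssim\mathcal F(q)+\|q-p\|_1\qquad\text{for all }p\in\mathcal P.\tag{7}$$

**Proposition 8.** *If $N_q=N_{\tilde q}$ and $\int q=\int\tilde q$, then $\mathcal F(q)\approx\mathcal F(\tilde q)$. In particular, $\mathcal F$ is conserved by KdV up to a factor depending only on $n$.*

*Proof.* Let $F>\mathcal F(q)$, and choose $p\in\mathcal P$ with $\Phi(p)+\|q-p\|_1<F$. Lemma 7 gives $S_c(\tilde q)=S_c(q)\lesssim F$. By Lemma 6, there is $\tilde p\in\mathcal P$ with $\|\tilde q-\tilde p\|_1\lesssim F$.

Since $d(q,\tilde q)=0$ and $|\int(p-\tilde p)|\lesssim F$, estimate (4) and Lemma 5 give
$$\Phi(\tilde p)\le CF+C\,d(p,q)+C\,d(\tilde p,\tilde q)\le C_\varepsilon F+C\varepsilon\,\Phi(\tilde p).$$
Absorbing the last term yields $\mathcal F(\tilde q)\lesssim F$. The reverse inequality follows by symmetry. $\square$

It remains to identify $\mathcal F$ in terms of norms.

## 4. Theorem 2 on tori

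Take $n=1$. Then
$$\varphi(E)=\frac{E}{E+4}\cdot\frac{E+\beta}{E+9},$$
so $\Phi\approx\rho_2$ on $\mathcal P$. We claim that $\mathcal F\approx K_1$.

For $p\in\mathcal P$, apply (c) with $\kappa=2$ and write $m=2+v$. Then $p=v'+4v+v^2$ and $\rho_2(p)=\|v\|_2^2$. Hence
$$K_1(q)\le\|v'+4v\|_{H^{-1}}^2+\|v^2+q-p\|_1\lesssim\Phi(p)+\|q-p\|_1.$$

Conversely, let $q=f+g$ and put $v=(\partial+2)^{-1}f$, so that $\|v\|_2\le\|f\|_{H^{-1}}$. The potential $p=f+v^2$ equals $m'+m^2-1$ with $m=1+v$, so $p\in\mathcal P$. Since $\exp\int_0^xm$ is a Floquet solution at energy $-1$, we have $\Gamma_p(-1)\ge\ell+\int v$. By (2),
$$\rho_2(p)\le\lim_{\kappa\downarrow1}\rho_\kappa(p)=\int p-2\big(\Gamma_p(-1)-\ell\big)\le\|v\|_2^2.$$
As $q-p=g-v^2$, this gives $\mathcal F(q)\lesssim\|f\|_{H^{-1}}^2+\|g\|_1$, which proves the claim.

For dyadic $\kappa$ we have $K_\kappa(q)=\kappa K_1(q_\kappa)$, where $q_\kappa$ lives on $\mathbb T_{\kappa\ell}$. So Proposition 8 proves Theorem 2 on $\mathbb T_\ell$ for dyadic $\kappa$. The other $\kappa\ge1$ follow from $K_{\kappa'}\le K_\kappa\le4K_{\kappa'}$, valid for $\kappa\le\kappa'\le2\kappa$.

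## 5. Theorem 3 on tori

Fix $s>0$ and an odd integer $n>s+1$. We use the Gagliardo–Nirenberg inequality
$$\|a^{(j)}\|_{\frac{2n+2}{j+2}}\lesssim\|a^{(n-1)}\|_2^{\frac j{n-1}}\|a\|_{n+1}^{1-\frac j{n-1}},\qquad0\le j\le n-1.\tag{8}$$
It holds uniformly in $\ell$: apply the inequality on $\mathbb R$ to $\chi(x/R)a(x)$ and let $R\to\infty$.

The linear part of $D_n$ integrates to zero. In each remaining monomial, integrate by parts until no factor carries more than $n-1$ derivatives. Since $|\varphi(E)|\lesssim|E|^n$, Hölder's inequality and (8) give
$$\Phi(a)\lesssim\int E^n\,d\sigma_a=\int D_n(a)\lesssim\|a^{(n-1)}\|_2^2+\|a\|_{n+1}^{n+1},\qquad a\in\mathcal P.\tag{9}$$

Let $\Pi$ be the Fourier projection onto $1\le|\xi|\le2$, and write
$$X_M(u)=\|\partial^{n-1}P_{\le M}u\|_2^2,\qquad Y_M(u)=\|P_{>M}u\|_2^2,\qquad Z(u)=\int\min(u^2,|u|^{n+1}).$$

**Lemma 9.** *There are $\delta_0,C_1>0$ such that, for all smooth $u$ and all $0<\varepsilon\le\frac12$, $0<\delta\le\delta_0$ and $M\ge1$,*
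$$\mathcal F(u)\lesssim X_{1/2}(u)+Y_{1/2}(u)+Z(u),\tag{10}$$
$$\|\Pi u\|_2^2\lesssim\mathcal F(u)+X_\varepsilon(u)+\delta Y_\varepsilon(u)+C_\delta Z(u),\tag{11}$$
$$|\{|u|>C_1M\}|\lesssim\mathcal F(u)+M^{-2}Y_M(u).\tag{12}$$
*The implicit constants depend only on $n$.*

*Proof.* Set
$$u^\flat=u\,\chi(u/\delta),\qquad u^\sharp=u-u^\flat,\qquad a=P_{\le\varepsilon}u^\flat,\qquad b=P_{>\varepsilon}u^\flat.$$
Then
$$\|u^\sharp\|_1+\|u^\sharp\|_2^2+\|u^\flat\|_{n+1}^{n+1}\le C_\delta Z(u).$$
If $\delta_0$ is small, then $\|a+\tau b\|_\infty\le C\delta\le1$ for $|\tau|\le1$. Thus $h(\tau)=\Phi(a+\tau b)$ is defined and nonnegative on $[-1,1]$. Using (9) and (7), we obtain
$$h(0)\lesssim X_\varepsilon(u)+C_\delta Z(u),\qquad h(1)\lesssim\mathcal F(u)+C_\delta Z(u),\qquad\|b\|_2^2\lesssim Y_\varepsilon(u)+C_\delta Z(u).\tag{13}$$

Let $G$ be the Green function of $L_{a+\tau b}+j^2$ on $\mathbb R$. By (d) and the resolvent identity,
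$$\frac{d^2}{d\tau^2}\rho_j(a+\tau b)=2j\int_0^\ell\!\int_{\mathbb R}G(x,y)^2b(x)b(y)\,dy\,dx.$$
By the maximum principle, $G$ lies between the Green functions of $-\partial^2+j^2\pm C\delta$. Hence
$$G(x,y)^2=(2j)^{-2}e^{-2j|x-y|}+O\big(\delta e^{-|x-y|}\big).$$
Summing in $j$ gives
$$h''(\tau)=2\langle b,\omega(-i\partial)b\rangle+O(\delta\|b\|_2^2),\qquad
\omega(\xi)=\sum_j\frac{c_j}{\xi^2+4j^2}=\frac{\varphi(\xi^2/4)}{\xi^2}.$$
The symbol $\omega$ is bounded and nonnegative, and $\omega\gtrsim1$ on $1\le|\xi|\le2$.

Because $h(-1)\ge0$, we have $h(1)\le2h(0)+\sup h''$. Also $\mathcal F(u)\le h(1)+\|u^\sharp\|_1$. Taking $\varepsilon=\frac12$ and $\delta=\delta_0$ in (13) proves (10).

Because $h(\frac12)\ge0$, we have $h(0)+h(1)\ge\frac14\inf h''$. Since $\Pi b=\Pi u-\Pi u^\sharp$, this and (13) prove (11).

For (12), take any $p=m'+m^2-1$, and let $\tilde m$ and $U$ be as in Lemma 4. Write
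$$u=(\tilde m'+\tilde m^2-1)+(m-\tilde m)'+(U+u-p).$$
Apply $P_{\le M}$. The three resulting terms satisfy the following bounds:

- The first is $O(M)$ in $L^\infty$.
- The second has squared $L^2$ norm $\lesssim M^2\Phi(p)$, because $|m-\tilde m|^2\le U$.
- The third has $L^1$ norm $\lesssim\Phi(p)+\|u-p\|_1$.

Apply Chebyshev's inequality at height $M$ to the last two terms and to $P_{>M}u$. Then take the infimum over $p$. $\square$

For a functional $F$, write
$$\Sigma[F]=\sum_{\kappa\text{ dyadic}}\kappa^{2s+3}F(q_\kappa),\qquad\text{and put}\qquad\mathcal E(q)=\|q\|_2^2+\Sigma[\mathcal F].$$
By Proposition 8, $\mathcal E(q(t))\approx\mathcal E(q(0))$. We claim that
$$\mathcal E(q)\approx\mathcal N(q):=\|q\|_{H^s}^2+\|q\|_{s+2}^{s+2}.\tag{14}$$

We have $\|f_\kappa\|_2^2=\kappa^{-3}\|f\|_2^2$ and $0<s<n-1$. Summing geometric series at each frequency gives
$$\Sigma[X_M]\lesssim M^{2(n-1-s)}\|q\|_{H^s}^2,\qquad\Sigma[Y_M]\lesssim M^{-2s}\|q\|_{H^s}^2.$$
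Summing at each point $x$ gives
$$\Sigma[Z]=\int\sum_\kappa\min\big(\kappa^{2s}q^2,\ \kappa^{2s+2-2n}|q|^{n+1}\big)\lesssim\|q\|_{s+2}^{s+2}.$$
Thus (10) yields $\mathcal E\lesssim\mathcal N$.

Next, summing (11) gives
$$\|q\|_{H^s}^2\lesssim\mathcal E+\big(\varepsilon^{2(n-1-s)}+\delta\varepsilon^{-2s}\big)\|q\|_{H^s}^2+C_\delta\|q\|_{s+2}^{s+2}.$$
Fixing first $\varepsilon$ and then $\delta$ small, we obtain
$$\|q\|_{H^s}^2\lesssim\mathcal E+\|q\|_{s+2}^{s+2}.\tag{15}$$

Finally, summing (12) gives
$$M^{-s-2}\int_{|q|>C_1M}|q|^{s+2}\lesssim\sum_\kappa\kappa^{2s+4}|\{|q|>C_1M\kappa^2\}|\lesssim\mathcal E+M^{-2-2s}\|q\|_{H^s}^2.$$
The integral of $|q|^{s+2}$ over $\{|q|\le C_1M\}$ is $O(M^s\|q\|_2^2)$. Hence
$$\|q\|_{s+2}^{s+2}\lesssim M^{s+2}\mathcal E+M^{-s}\|q\|_{H^s}^2.$$
Combining this with (15) and fixing $M$ large proves (14). Therefore
$$\mathcal N(q(t))\approx\mathcal N(q(0)),\qquad\text{uniformly in }\ell.\tag{16}$$

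On $\mathbb R/\mathbb Z$, let $\bar q=\int q$ and apply (16) to the mean-zero solution $q(t,x-6\bar qt)-\bar q$. Since
$$\|q-\bar q\|_{H^s}\approx\|q\|_{\dot H^s},\qquad\|q\|_{s+2}\approx|\bar q|+\|q-\bar q\|_{s+2},$$
Theorem 3 follows on the circle.

## 6. The line, and the upper bounds in Theorem 1

### Passage to the line

Let $q$ be a Schwartz solution on $\mathbb R$, and put $Q_\ell(t,x)=\sum_kq(t,x+k\ell)$. This function solves KdV on $\mathbb T_\ell$ up to the error
$$e_\ell=3\Big(Q_\ell^2-\sum_kq(t,x+k\ell)^2\Big)'.$$
As $\ell\to\infty$, this error tends to zero in $L^2(\mathbb T_\ell)$, locally uniformly in time.

Let $Q_\ell+z_\ell$ be the exact periodic solution with $z_\ell(0)=0$. Then
$$\tfrac d{dt}\|z_\ell\|_2^2\le6\|Q_\ell'\|_\infty\|z_\ell\|_2^2+2\|e_\ell\|_2\|z_\ell\|_2.$$
By Gronwall's inequality, $\chi(8x/\ell)(Q_\ell+z_\ell)(t)\to q(t)$ in $L^2(\mathbb R)$ for each $t$.

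Multiplication by this cutoff maps $H^\tau(\mathbb T_\ell)$ to $H^\tau(\mathbb R)$, and $L^r(\mathbb T_\ell)$ to $L^r(\mathbb R)$, uniformly in $\ell$. These norms of the periodization of a Schwartz function converge to its norms on $\mathbb R$. Moreover, $\mathcal N$ is lower semicontinuous on $L^2(\mathbb R)$, and $K_1(f+h)\le2K_1(f)+2\|h\|_2^2$.

The periodic results therefore give $K_1(q(t))\lesssim K_1(q(0))$ and $\mathcal N(q(t))\lesssim\mathcal N(q(0))$ on the line. Time translation gives the reverse inequalities. Scaling yields Theorem 2 for every $\kappa>0$. Finally,
$$\kappa^{2s+3}\mathcal N(q_\kappa)\to\|q\|_{\dot H^s}^2+\|q\|_{s+2}^{s+2}\qquad(\kappa\to0),$$
which yields Theorem 3.

### Upper bounds

Let $\|q(0)\|_{H^s}\le A$. The case $s=0$ is conservation of the $L^2$ norm.

For $s>0$, we have $H^s\subset L^{s+2}$. Theorem 3 and $L^2$ conservation give $\|q(t)\|_{H^s}^2\lesssim A^2+A^{s+2}$.

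For $s=-1$, Theorem 2 gives
$$\|q(t)\|_{H^{-1}}\lesssim K_1(q(t))^{1/2}+K_1(q(t))\lesssim A+A^2.$$

Now let $-1<s<0$, and put $a_\kappa^2=\kappa^{2s+2}K_\kappa(q(t))$ for dyadic $\kappa$. By Theorem 2,
$$\sum_\kappa a_\kappa^2\lesssim\sum_\kappa\kappa^{2s+2}\|q(0)\|_{H^{-1}_\kappa}^2\lesssim A^2.$$
For $1\le M\le\kappa$, Bernstein's inequality gives
$$\|P_{\le M}q\|_2\lesssim\kappa K_\kappa(q)^{1/2}+M^{1/2}K_\kappa(q).$$
Take $\kappa=\lambda M$ with $\lambda,M$ dyadic, and put $B_M=AM^{-s-3/2}$. Then
$$M^s\|P_{\le M}q(t)\|_2\lesssim a_{\lambda M}\big(\lambda^{-s}+B_M\lambda^{-2s-2}\big).$$
If $B_M\le1$, choose $\lambda=1$, which gives the bound $O(a_M)$. Otherwise choose $\lambda^{s+2}\approx B_M$, which gives $O\big(AB_M^{|s|/(s+2)}\big)$. Square and sum over dyadic $M$ to obtain
$$\|q(t)\|_{H^s}\lesssim A+A^{1+|s|/(s+2)}=A+A^{2/(2+s)}.$$

## 7. The lower bounds in Theorem 1

Since $\mathcal M_s(A)\ge A$, it suffices to treat large $A$ and $s\ne0$. Write $q(t,x)=\varepsilon^{-2}u(\varepsilon^{-2}t,x)$, so that
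$$u_t=-\varepsilon^2u'''+6uu'.$$
Our data are supported in $(0,1)$, so the arguments apply to both geometries. For both families of data below, Theorem 3 and $L^2$ conservation give
$$\sup_t\Big(\varepsilon^{2\tau}\|u(t)\|_{\dot H^\tau}^2+\|u(t)\|_{\tau+2}^{\tau+2}\Big)\lesssim_\tau1,\qquad\tau\ge0,\quad0<\varepsilon\le1.\tag{17}$$

### The case $-1\le s<0$

We use the transfer from a rapidly oscillating wave to its mean. This mechanism also underlies norm inflation below $H^{-1}$; see [C] and the references there.

Choose real $\psi,\zeta\in C_c^\infty(0,1)$ with $\int\psi^2\zeta'\ne0$, and let $u(0)=\psi(x)\cos(x/\varepsilon)$. Interpolation between $H^{-1}$ and $L^2$ gives $\|q(0)\|_{H^s}\le C\varepsilon^{-2-s}$. Integration by parts gives
$$\frac d{dt}\int u\zeta=\varepsilon^2\int u\zeta'''-3\int u^2\zeta',$$
$$\frac d{dt}\int u^2\zeta'=-\int\big(3\varepsilon^2(u')^2+4u^3\big)\zeta''+\varepsilon^2\int u^2\zeta''''.$$
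The second expression is $O(1)$ by (17). Thus, for $0\le t\le1$ and $\varepsilon\to0$,
$$\int u(t)\zeta=-\tfrac32\,t\int\psi^2\zeta'+O(t^2)+o(1).$$
At a fixed small $t_0>0$, this is bounded away from zero. Hence $\|q(\varepsilon^2t_0)\|_{H^s}\gtrsim\varepsilon^{-2}$. Choosing $C\varepsilon^{-2-s}=A$ proves $\mathcal M_s(A)\gtrsim A^{2/(2+s)}$.

### The case $s>0$

We show that smooth data must develop oscillations of wavelength $\varepsilon$, as in the theory of Lax and Levermore [LL]. The proof uses the kinetic function familiar from [LPT].

Fix $u_0\in C_c^\infty(\frac38,\frac58)$ with $0\le u_0\le1$ and $u_0=1$ near $\frac12$. Let $u(0)=u_0$. We claim that
$$\liminf_{\varepsilon\to0}\ \sup_t\ \varepsilon^s\|u(t)\|_{\dot H^s}>0.\tag{18}$$
This suffices: with $A=\varepsilon^{-2}\|u_0\|_{H^s}$, it gives $\mathcal M_s(A)\gtrsim\varepsilon^{-2-s}\approx A^{1+s/2}$.

Suppose that the supremum in (18) tends to zero along a sequence $\varepsilon\to0$. Interpolating with (17) shows that $(\varepsilon\partial)^ju\to0$ in $L^\infty_tL^2_x$ for every $j\ge1$. By (17) and (8) with arbitrarily large $n$, these functions and $u$ itself are bounded in $L^\infty_tL^r_x$ for all $2\le r<\infty$. Hence $(\varepsilon\partial)^ju\to0$ in all these spaces.

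It follows that every nonlinear monomial in $u,\varepsilon u',\varepsilon^2u'',\dots$ that contains a derivative tends to zero in $L^\infty_tL^1_x$. Linear monomials containing a derivative tend to zero in $L^\infty_tL^2_x$ and have integral zero.

Normalize $D_{k-1}$ so that its derivative-free term is $q^k$. Comparing the terms with exactly one derivative in its conservation law shows that the derivative-free term of its flux is $-\frac{6k}{k+1}q^{k+1}$. After rescaling, we obtain for every $k\ge1$
$$\partial_t\big(u^k+o(1)\big)=\frac{6k}{k+1}\,\partial_x\big(u^{k+1}+o(1)\big),\qquad\int u(t)^k=\int u_0^k+o(1).\tag{19}$$
The errors in the first identity tend to zero in $L^1_x+L^2_x$. All errors are uniform in $t$.

Pass to a subsequence along which
$$f^\varepsilon(t,x,v)=1_{v<u(t,x)}-1_{v<0}$$
converges weak-$*$ in $L^\infty$ to a function $f$. Then $f$ is nonincreasing in $v$ on $v>0$. For even $k$,
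$$\iint k|v|^{k-1}|f^\varepsilon|\,dv\,dx=\int u^k\le1+o(1).$$
Since $k$ is arbitrary, $f$ vanishes for $|v|>1$. The same bounds control the tails in $v$, so $u^k=\int kv^{k-1}f^\varepsilon\,dv$ converges weakly to $\int kv^{k-1}f\,dv$.

For every $\zeta\in C_c^\infty([0,\infty)\times X)$ and every polynomial $P$, (19) now gives
$$\int_0^\infty\!\!\iint f\,(\zeta_t-6v\zeta_x)\,P(v)\,dv\,dx\,dt+\iint1_{0<v<u_0(x)}\,\zeta(0,x)P(v)\,dv\,dx=0.$$
Polynomials are dense in $C[-1,1]$, so $f$ solves the corresponding linear transport equation. Therefore, almost everywhere for $t>0$,
$$f(t,x,v)=1_{0<v<u_0(x+6vt)}.$$

For $(t,x)$ near $(\frac16,0)$, this function equals $0$ for $v$ near $\frac14$ and equals $1$ for $v$ near $\frac12$. That contradicts monotonicity in $v$. This proves (18) and completes the proof of Theorem 1. $\square$

**Remark.** One auxiliary estimate recalled in [Ko, §2] bounds the gap heights, meaning the maxima of $\Gamma_q$ over the gaps, by $O(\|q\|_{H^{-1}}^{3/2})$ for large $q$. Together with its companion lower bound, it would conflict with Theorem 1 at $s=-1$. It cannot hold as printed. For a nonzero $Q\in C_c^\infty(0,1)$ of mean zero, $L_Q$ has a negative eigenvalue on the line. The $1$-periodization of $\lambda^2Q(\lambda x)$ therefore has first gap height $\gtrsim\lambda$ for large $\lambda$, while its $H^{-1}$ norm is $O(\lambda^{1/2})$.
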